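\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{Constructing proper harmonic embeddings\\ of the disc into $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $n-1$ harmonic functions exhibit a Riemannian $n$-manifold as a product family of lines, then they can be completed to a proper harmonic embedding into $\R^{n+1}$. In particular, the unit disc has a proper harmonic embedding into $\R^3$, which disproves a conjecture of Alarc\'on and L\'opez. Euclidean balls and hyperbolic spaces of every dimension are also realised as properly embedded harmonic hypersurfaces. The Gauss image of the constructed disc can be confined to any neighbourhood of a closed hemisphere, whereas an open hemisphere is impossible.
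\end{abstract}

\section{Introduction}\label{sec:intro}

A classical theorem of Heinz \cite{heinz} says that there is no harmonic diffeomorphism from the open unit disc $\D\subset\mathbb{C}$ onto the plane. Here a map from a Riemannian manifold to $\R^m$ is called \textit{harmonic} if its components are annihilated by the Laplace operator $\Delta$, and \textit{proper} if preimages of compact sets are compact. Schoen and Yau \cite{sy} asked whether properness alone rules out the disc. It does not. Proper harmonic maps $\D\to\R^2$ were found by Bo\v{z}in \cite{bozin} and by Forstneri\v{c} and Globevnik \cite{fg}, and Alarc\'on and L\'opez \cite{al12} constructed such maps on every open Riemann surface.

Conformal harmonic immersions into $\R^3$, that is, minimal surfaces, show a similar contrast between injective and non-injective maps. Morales \cite{morales} constructed a proper conformal minimal immersion of $\D$. On the other hand, Meeks and Rosenberg \cite{mr}, building on the work of Colding and Minicozzi, proved that a simply connected properly embedded minimal surface is a plane or a helicoid. It is therefore conformally equivalent to $\mathbb{C}$. Without the conformality condition there are many more embedded surfaces, for instance those of Connor, Li and Weber \cite{clw}, but these are defined on compact Riemann surfaces with finitely many punctures.

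The general existence theory begins with Greene and Wu \cite{gw}, who showed that every connected noncompact Riemannian $n$-manifold, $n\geq2$, has a proper harmonic embedding into $\R^{2n+1}$. Alarc\'on and L\'opez \cite{al22} lowered the dimension to four for open Riemann surfaces. They conjectured \cite[Remark 1.3]{al22} that \textit{there is no proper harmonic embedding $\D\to\R^3$}, which would extend the theorem of Heinz and show that their result is optimal. To our knowledge the conjecture has remained open, and four is the lowest dimension in which a proper harmonic embedding of the disc was known.

In this paper we disprove the conjecture. Our argument has a parallel in Bode's construction of links of real polynomial singularities \cite{bode}. There a zero set is treated as a family of planar configurations over a base, and its regularity follows from a derivative along the fibres alone. The dependence on the base point is thus left free, and it is used to bring the map into a rigid class, in that case the polynomials. We treat a surface as a family of plane curves and use a similar freedom to make the map harmonic. This leads to our main result.

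\begin{theorem}\label{disc}
For every $\varepsilon>0$ there is a harmonic map $X=(X_1,X_2,X_3):\D\to\R^3$ such that
\begin{itemize}
\item $X$ is a proper embedding,
\item $X_3(z)=\mathrm{Im}(z)$ for all $z\in\D$,
\item $X$ has a continuous unit normal field $N=(N_1,N_2,N_3)$ with $N_2>-\varepsilon$.
\end{itemize}
\end{theorem}

Together with the theorem of Heinz this shows that three is the least dimension in which the disc has a proper harmonic embedding. The surface lies between two parallel planes, which for a nonplanar proper minimal surface is excluded by the half-space theorem \cite{hm}. The proof does not use complex analysis, and it works in all dimensions.

\begin{theorem}\label{general}
Let $n\geq2$, let $Y\subset\R^{n-1}$ be a connected open set and let $M=\R\times Y$, with coordinates $(x,y)$. Suppose that $M$ carries a smooth Riemannian metric for which the projection $y:M\to\R^{n-1}$ is harmonic. Then there is a harmonic map $h=(a,b):M\to\R^2$ such that
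\begin{itemize}
\item $h$ is proper,
\item $(h,y):M\to\R^{n+1}$ is a proper embedding,
\item $\partial_xa+|\partial_xb|>0$ everywhere.
\end{itemize}
\end{theorem}

The metric need not be complete or a product, and $x$ need not be harmonic.

The paper is organised as follows. Section \ref{curves} explains the fibrewise criterion for embeddings. Section \ref{laplacian} contains the analytic tools, and Section \ref{admissible} describes the class of maps in which the construction takes place. The two theorems are proved in Section \ref{embeddings}, where we also treat balls and hyperbolic spaces. In Section \ref{gauss} we show that the last property in Theorem \ref{disc} cannot hold with $\varepsilon=0$.

\section{Families of plane curves}\label{curves}

In \cite[Section III]{bode} a braid is given by the roots of a family of polynomials $g(u,t)$ in one complex variable $u$. The real and imaginary parts of the roots are rescaled by separate powers of a radial parameter. No choice of these powers can create a critical point on the zero set away from the origin, because the derivative with respect to $u$ stays nonzero there. The powers can then be selected for a different purpose.

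We need an analogous criterion for parametrised curves. Let $M=\R\times Y$ be as in Theorem \ref{general}. We call the lines $\R\times\{y\}$ the \textit{levels} of $M$. For $\kappa\in(-1,1)$ we define
\begin{equation}
L_\kappa:\R^2\to\R,\quad L_\kappa(a,b)=a+\kappa b,\qquad v_\kappa=(-\kappa,1).
\end{equation}
Thus $L_\kappa v_\kappa=0$, and $v_\kappa,v_{\kappa'}$ form a basis of $\R^2$ whenever $\kappa\neq\kappa'$.

\begin{lemma}\label{criterion}
Let $h:M\to\R^2$ be smooth. Suppose that for every $y\in Y$ and every compact interval $I$ there is a $\kappa\in(-1,1)$ with $\partial_xL_\kappa h>0$ on $I\times\{y\}$. Then $(h,y)$ is an injective immersion.
\end{lemma}

\begin{proof}
Points on different levels are separated by $y$. Two points on the same level lie in some $I\times\{y\}$, on which one of the functions $L_\kappa h$ is strictly increasing. The kernel of $dy$ is spanned by $\partial_x$, and $\partial_xh\neq0$.
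\end{proof}

The lemma places no condition on the derivatives with respect to $y$, and none on the way $\kappa$ depends on $y$. On each level we may therefore add to $h$ an arbitrary function times $v_\kappa$, provided that we use a single suitable $\kappa$ on that level. One direction is not enough to remove the vector $\Delta h$. We will use different directions on finely interlaced sets of levels, so that on average both components of $\Delta h$ are available.

The analytic ingredients have a long history. Harmonic Runge approximation underlies \cite{gw}. Giving up control of one coordinate while the others keep the map proper or injective is central to \cite{al12,al22} and to the method of removal of singularities of Gromov and Eliashberg \cite[Section 2.1]{gromov}. The averaging is reminiscent of convex integration \cite[Section 2.4]{gromov}. What makes codimension one accessible here is that different directions are assigned to disjoint sets of levels.

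\section{Moving the Laplacian}\label{laplacian}

On $\R^2$ we use the norm $|(a,b)|=|a|+|b|$, so that $|L_\kappa\xi|\leq|\xi|$ and $|v_\kappa|<2$. For a smooth map $f$ to $\R$ or $\R^2$ and a set $A\subset M$ we write
\[
\|f\|_A=\sup_A\big(|f|+|\partial_xf|\big).
\]
The phrase `near $A$' means `on some open neighbourhood of $A$'.

We fix a smooth proper function $\rho:Y\to[1,\infty)$. A \textit{box} is either the empty set or a compact set
\[
K=[-c,c]\times\{\rho\leq R\},
\]
where $R$ is a regular value of $\rho$ and $c\geq2R$. Every compact subset of $M$ lies in the interior of a box. A \textit{half-cylinder} is an open set
\[
\{x\in\R:\sigma x>t\}\times V,
\]
where $\sigma\in\{1,-1\}$, $t\in\R$ and $V\subset Y$ is open.

We use two standard results. The first is the Runge theorem of Lax and Malgrange \cite{lax,malgrange}; see also \cite{gw,bb}.

\begin{theorem}\label{runge}
Let $E$ be a compact subset of a connected noncompact Riemannian manifold $M$ such that $M\setminus E$ has no relatively compact component. Then every function that is harmonic near $E$ is a uniform limit on $E$ of harmonic functions on $M$.
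\end{theorem}

The second concerns a compact domain $W\subset M$ with smooth boundary. For a function $f$ on $W$ let $Gf$ be the solution of $\Delta(Gf)=f$ with zero boundary values. It is smooth if $f$ is. For $n<p<\infty$ the operator $G$ is bounded from $L^p(W)$ to the Sobolev space of functions with two derivatives in $L^p$, and hence it is compact from $L^p(W)$ to $C^1(W)$ \cite[Chapters 7 and 9]{gt}.

Our first lemma says that a rapidly oscillating source can be removed by a small correction. We say that $f_\nu\to0$ \textit{weakly} if $\int f_\nu\zeta\,d\mathrm{vol}\to0$ for every continuous function $\zeta$.

\begin{lemma}\label{small}
Let $A\subset M$ be compact. Let $f_\nu$ be uniformly bounded smooth functions with supports in a fixed compact set, such that $f_\nu\to0$ weakly. Then there are $u_\nu\in C_c^\infty(M)$ with $\Delta u_\nu=f_\nu$ near $A$ and $\|u_\nu\|_M\to0$.
\end{lemma}

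\begin{proof}
Choose $\eta\in C_c^\infty(M)$ equal to $1$ near $A$, and choose $W$ with $\supp\eta$ and all $\supp f_\nu$ in its interior. The $f_\nu$ tend to zero weakly in $L^p(W)$, so $Gf_\nu\to0$ in $C^1(W)$. Take $u_\nu=\eta\,Gf_\nu$.
\end{proof}

A source inside a half-cylinder can be removed by a correction that is small outside the half-cylinder. Inside it we have no control.

\begin{lemma}\label{push}
Let $A\subset M$ be compact, let $U$ be a half-cylinder, $s\in C_c^\infty(U)$ and $\delta>0$. Then there is a $\varphi\in C_c^\infty(M)$ with $\Delta\varphi=s$ near $A$ and $\|\varphi\|_{M\setminus U}<\delta$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(M)$ equal to $1$ near $A$, a box $Q$ with $\supp\eta\cup\supp s\subset\Int Q$, and a domain $W$ with $Q\subset\Int W$. Let $U'$ be a half-cylinder with $\supp s\subset U'$ and $\overline{U'}\subset U$, and put $E=Q\setminus U'$.

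Every point of $M\setminus E=(M\setminus Q)\cup U'$ lies on a ray that is parallel to the $x$-axis and contained in $M\setminus E$. Hence $M\setminus E$ has no relatively compact component. The function $Gs$ is harmonic near $E$, so by Theorem \ref{runge} it is the uniform limit on $E$ of harmonic functions $F_k$ on $M$. The compact set $\supp\eta\setminus U$ lies in the interior of $E$. By interior elliptic estimates the first derivatives of $F_k$ also converge uniformly on this set. Therefore $\varphi=\eta\,(Gs-F_k)$ has the required properties for large $k$.
\end{proof}

Finally, we need the interlaced sets of levels.

\begin{lemma}\label{stripes}
Let $Y'=\{\rho\leq R\}$ for a regular value $R$, and let $m\geq1$. There are uniformly bounded functions $\chi_\nu,\theta_{1,\nu},\ldots,\theta_{m,\nu}\in C^\infty_c(Y)$, $\nu\in\mathbb{N}$, such that
\begin{itemize}
\item $\chi_\nu=1$ near $Y'$,
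\item for each $\nu$ the supports of $\theta_{1,\nu},\ldots,\theta_{m,\nu}$ are pairwise disjoint subsets of $\Int Y'$,
\item for each $l$ and each $f\in C_c^\infty(M)$ the functions $\big(\chi_\nu(y)-\theta_{l,\nu}(y)\big)f(x,y)$ tend to zero weakly as $\nu\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_\nu$ be cutoff functions with values in $[0,1]$ that equal $1$ near $Y'$ and converge pointwise to the indicator function of $Y'$. Choose smooth functions $\beta_1,\ldots,\beta_m$ of integral $1$ with pairwise disjoint compact supports in $(0,1)^{n-1}$, and extend them periodically. Set $\theta_{l,\nu}(y)=\beta_l(\nu y)$ on those closed cubes of the grid $\nu^{-1}\mathbb{Z}^{n-1}$ that lie in $\Int Y'$, and $\theta_{l,\nu}=0$ elsewhere.

The boundary of $Y'$ has measure zero. Hence for every continuous compactly supported function $\xi$ on $Y$ both $\int\chi_\nu\xi\,dy$ and $\int\theta_{l,\nu}\xi\,dy$ converge to $\int_{Y'}\xi\,dy$. The last assertion follows by integrating first in $x$.
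\end{proof}

\section{Admissible maps}\label{admissible}

We start from the model map $h^0$ and measure properness by the function $w$, where
\begin{equation}
h^0(x,y)=\big(x,\rho(y)\big),\qquad w(x,y)=\tfrac14\big(|x|+\rho(y)\big).
\end{equation}
The function $w$ is proper on $M$. The model sends every level to a straight line, and these lines move off to infinity as $y$ leaves the compact subsets of $Y$. We have $\partial_xL_\kappa h^0=1$ for all $\kappa$, and $|h^0|=4w\geq w+3/4$. If $\sigma\in\{1,-1\}$ and $\sigma x\geq0$, then
\begin{align}
\sigma L_{\sigma/2}h^0-w&=\tfrac14(3|x|+\rho)\geq\tfrac14,\label{eq:near}\\
\sigma L_\kappa h^0-w&\geq\tfrac14(3|x|-5\rho)\geq\tfrac14\qquad\text{if }|x|\geq2\rho\text{ and }|\kappa|<1.\label{eq:far}
\end{align}

\begin{definition}\label{def}
Let $h:M\to\R^2$ be smooth. A number $\kappa\in(-1,1)$ is a \emph{slope} of $h$ at $y\in Y$ if $\partial_xL_\kappa h>0$ on the whole level $\R\times\{y\}$. For a box $K$, the pair $(h,K)$ is \emph{admissible} if
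\begin{itemize}
\item[(A1)] $h-h^0$ has compact support and $h$ is harmonic near $K$,
\item[(A2)] $|h|>w$ on $M$,
\item[(A3)] $h$ has a slope at every $y\in Y$,
\item[(A4)] for every $(x_0,y_0)\notin K$ there are a sign $\sigma$ with $\sigma x_0\geq0$ and a slope $\kappa$ of $h$ at $y_0$ such that $\sigma L_\kappa h>w$ on the ray $\{\sigma x\geq\sigma x_0\}\times\{y_0\}$.
\end{itemize}
\end{definition}

Condition (A4) says that from every point outside $K$ there is a way out to infinity along which $h$ may be changed arbitrarily in the direction $v_\kappa$ without violating (A2) or (A3). By Equation (\ref{eq:near}) the pair $(h^0,\emptyset)$ is admissible.

As an example, take the Euclidean upper half-plane with $\rho(y)=y+1/y$. Then
\[
\Delta h^0=\frac{2}{y^3}\,(0,1)=\frac{6}{y^3}\,v_{1/2}-\frac{4}{y^3}\,v_{3/4}.
\]
On a compact part of the region $x\geq0$, Lemmas \ref{small} and \ref{stripes} allow us to move the first term into one family of thin horizontal strips and the second into another. Lemma \ref{push} then sends both terms to the right along their strips. The image of a level in the first family may now oscillate violently, but only in the direction $v_{1/2}$, so it remains an embedded curve. To repeat the procedure on such a level we need two directions again, and we take both very close to $v_{1/2}$. The next lemma shows that this is always possible.

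\begin{lemma}\label{open}
Let $(h,K)$ be admissible.
\begin{itemize}
\item[(i)] There is a $\delta>0$ such that $|h|\geq w+\delta$ on $M$ and such that for every $y\in Y$ some $\kappa\in(-1,1)$ satisfies $\partial_xL_\kappa h\geq\delta$ on $\R\times\{y\}$.
\item[(ii)] Every point of $M\setminus K$ lies in a half-cylinder $C=\{\sigma x>t\}\times V$, disjoint from $K$, with the following property. There are a $\delta>0$ and two distinct values of $\kappa\in(-1,1)$ for each of which
\begin{equation}\label{eq:channel}
\partial_xL_\kappa h\geq\delta\ \text{ on }\R\times V,\qquad\sigma L_\kappa h\geq w+\delta\ \text{ on }C.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Choose $T>0$ and a compact set $Y_0\subset Y$ such that $h=h^0$ outside $(-T,T)\times Y_0$. Outside this set $|h|\geq w+3/4$ and $\partial_xL_\kappa h=1$ for every $\kappa$. If $\kappa$ is a slope at $y_0$, then $\partial_xL_\kappa h$ has a positive lower bound on $[-T,T]\times V$ for some neighbourhood $V$ of $y_0$. Finitely many such neighbourhoods cover $Y_0$. Together with (A2) and compactness this proves (i).

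For (ii), let $(x_0,y_0)\notin K$ and take $\sigma$ and $\kappa$ from (A4). Let $V$ be a relatively compact neighbourhood of $y_0$, and enlarge $T$ so that $T>|x_0|$ and $T\geq2\rho$ on $V$. Where $|x|\geq T$, the inequalities (\ref{eq:channel}) hold with $\delta=1/4$ for every value in $(-1,1)$, by Equation (\ref{eq:far}). On the compact segments $[-T,T]\times\{y_0\}$ and $\{\sigma x_0\leq\sigma x\leq T\}\times\{y_0\}$ we have $\partial_xL_\kappa h>0$ and $\sigma L_\kappa h>w$, respectively. By continuity (\ref{eq:channel}) holds for some $\delta>0$ and all values close to $\kappa$, once $V$ is small and $t<\sigma x_0$ is close to $\sigma x_0$.

It remains to make $C$ disjoint from $K=[-c,c]\times\{\rho\leq R\}$. If $\rho(y_0)>R$, we shrink $V$. Otherwise $\sigma x_0>c$, and we take $t>c$.
\end{proof}

\section{Proper harmonic embeddings}\label{embeddings}

\subsection{Enlarging the box}

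The following proposition is the inductive step of the construction.

\begin{proposition}\label{step}
Let $(h,K)$ be admissible and let $K'$ be a box that contains $K$ and $\supp(h-h^0)$. For every $\tau>0$ there is a map $h'$ such that $(h',K')$ is admissible and $\|h'-h\|_K<\tau$.
\end{proposition}

\begin{proof}
Write $K'=[-c',c']\times Y'$, where $Y'=\{\rho\leq R'\}$, and put $g=\Delta h$.

We first decompose $g$. The compact set $K'\cap\supp g$ is disjoint from $K$, so it is covered by finitely many of the half-cylinders from Lemma \ref{open}(ii). Choose smooth functions with compact supports in these half-cylinders whose sum is $1$ near $K'\cap\supp g$. Multiply $g$ by each of them and expand the product in the basis given by the two corresponding vectors $v_\kappa$. Listing each half-cylinder twice, we obtain half-cylinders $C_l=\{\sigma_lx>t_l\}\times V_l$ disjoint from $K$, numbers $\kappa_l\in(-1,1)$ and functions $g_l\in C_c^\infty(C_l)$, $l=1,\ldots,m$, with
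\begin{equation}\label{eq:decomp}
g=\sum_{l=1}^mg_l\,v_{\kappa_l}\quad\text{near }K'.
\end{equation}
If $K'\cap\supp g$ is empty, the sum is empty and the argument below applies with $h'=h$. Fix $0<\delta<\min\{\tau,1/4\}$ so small that Lemma \ref{open}(i) holds with this $\delta$, and so that
\begin{equation}\label{eq:margin}
\partial_xL_{\kappa_l}h\geq\delta\ \text{ on }\R\times V_l,\qquad\sigma_lL_{\kappa_l}h\geq w+\delta\ \text{ on }C_l
\end{equation}
for all $l$.

Next we move the terms of Equation (\ref{eq:decomp}) to disjoint sets of levels. Take the functions of Lemma \ref{stripes}, and write $\chi=\chi_\nu$ and $\theta_l=\theta_{l,\nu}$ for one large value of $\nu$. By Lemma \ref{small} there are $u_l\in C_c^\infty(M)$ with
\[
\Delta u_l=(\chi-\theta_l)g_l\ \text{ near }K',\qquad\|u_l\|_M<\frac{\delta}{4m}.
\]
Choose pairwise disjoint open sets $O_l\subset Y'$ with $\supp\theta_l\subset O_l$, and put
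\[
V_l'=V_l\cap O_l,\qquad U_l=\{\sigma_lx>t_l\}\times V_l'\subset C_l.
\]
Then $\theta_lg_l\in C_c^\infty(U_l)$. By Lemma \ref{push} there are $\varphi_l\in C_c^\infty(M)$ with
\[
\Delta\varphi_l=\theta_lg_l\ \text{ near }K',\qquad\|\varphi_l\|_{M\setminus U_l}<\frac{\delta}{4m}.
\]
We define
\begin{equation}
h'=h-\sum_{l=1}^m(u_l+\varphi_l)\,v_{\kappa_l}.
\end{equation}
Near $K'$ we have $\chi=1$, so $\Delta h'=g-\sum_lg_lv_{\kappa_l}=0$ there. Since $h'-h$ has compact support, (A1) holds.

Let $U=\bigcup_lU_l$. The bounds on $u_l$ and $\varphi_l$, together with $|v_{\kappa_l}|<2$, give
\begin{equation}\label{eq:outside}
\|h'-h\|_{M\setminus U}<\delta.
\end{equation}
As $K\cap U=\emptyset$, this implies $\|h'-h\|_K<\tau$. The set $\R\times V_l'$ is disjoint from $U_k$ for every $k\neq l$, and the remaining term of $h'-h$ is annihilated by $L_{\kappa_l}$. Therefore
\begin{equation}\label{eq:inside}
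\|L_{\kappa_l}(h'-h)\|_{\R\times V_l'}<\delta.
\end{equation}
The other three conditions follow from these two estimates.

For (A2), Equation (\ref{eq:outside}) and Lemma \ref{open}(i) show that $|h'|>w$ on $M\setminus U$. On $U_l$, Equations (\ref{eq:margin}) and (\ref{eq:inside}) give $|h'|\geq\sigma_lL_{\kappa_l}h'>w$.

For (A3), let $y\in Y$. If $y\in V_l'$ for some $l$, put $\kappa(y)=\kappa_l$. Otherwise the level of $y$ misses $U$, and we let $\kappa(y)$ be a value provided by Lemma \ref{open}(i). In both cases
\begin{equation}\label{eq:level}
\partial_xL_{\kappa(y)}h\geq\delta\ \text{ on }\R\times\{y\},\qquad\|L_{\kappa(y)}(h'-h)\|_{\R\times\{y\}}<\delta.
\end{equation}
Hence $\kappa(y)$ is a slope of $h'$ at $y$.

For (A4), let $(x_0,y_0)\notin K'$ and choose $\sigma$ with $\sigma x_0\geq0$. Suppose first that $y_0\notin Y'$. Then $h=h^0$ on the whole level of $y_0$, and this level misses $U$ because $V_l'\subset Y'$ for all $l$. By Equations (\ref{eq:near}) and (\ref{eq:outside}) and the choice $\delta<1/4$, the number $\sigma/2$ is a slope of $h'$ at $y_0$ with the required property. Suppose now that $y_0\in Y'$. Then $|x_0|>c'\geq2\rho(y_0)$, and $h=h^0$ on the ray $\{\sigma x\geq\sigma x_0\}\times\{y_0\}$. Equations (\ref{eq:far}) and (\ref{eq:level}) show that $\sigma L_{\kappa(y_0)}h'>w$ on this ray, so the slope $\kappa(y_0)$ has the required property.
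\end{proof}

\subsection{The proofs of Theorems \ref{general} and \ref{disc}}

\begin{proof}[Proof of Theorem \ref{general}]
Set $(h_1,K_1)=(h^0,\emptyset)$. Suppose that an admissible pair $(h_j,K_j)$ has been constructed, and let $\delta_j\in(0,1)$ be a constant for it as in Lemma \ref{open}(i). Choose a box $K_{j+1}$ whose interior contains $K_j$, $\supp(h_j-h^0)$ and $\{w\leq j\}$. Proposition \ref{step} gives an admissible pair $(h_{j+1},K_{j+1})$ with
\[
\|h_{j+1}-h_j\|_{K_j}<2^{-j-1}\min\{\delta_1,\ldots,\delta_j\}.
\]
The boxes exhaust $M$, and $h_i$ is harmonic near $K_j$ for all $i\geq j$. Thus the sequence converges uniformly on compact sets to a harmonic map $h=(a,b)$, and
\begin{equation}\label{eq:limit}
\|h-h_j\|_{K_j}<\delta_j\quad\text{for all }j.
\end{equation}
By (A2) we have $|h|\geq w$, so $h$ is proper.

Let $y\in Y$, let $I$ be a compact interval and choose $j$ with $I\times\{y\}\subset K_j$. There is a $\kappa\in(-1,1)$ with $\partial_xL_\kappa h_j\geq\delta_j$ on the level of $y$. By Equation (\ref{eq:limit}) we have $\partial_xL_\kappa h>0$ on $I\times\{y\}$. In particular $\partial_xa+|\partial_xb|>0$. By Lemma \ref{criterion} the map $(h,y)$ is an injective immersion. It is proper because $h$ is, and hence it is an embedding.
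\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The map
\[
z\mapsto(x,y)=\left(\frac{\mathrm{Re}(z)}{1-|z|^2},\ \mathrm{Im}(z)\right)
\]
is a diffeomorphism from $\D$ onto $\R\times(-1,1)$, and $y$ is harmonic for the Euclidean metric of $\D$. Let $(a,b)$ be given by Theorem \ref{general} and put
\[
X=(a,\ b/\varepsilon,\ y).
\]
This is a proper harmonic embedding with $X_3=\mathrm{Im}(z)$, and $\partial_xX_1+\varepsilon|\partial_xX_2|>0$. The vector
\[
\big(-\partial_xX_2,\ \ \partial_xX_1,\ \ \partial_yX_1\,\partial_xX_2-\partial_xX_1\,\partial_yX_2\big)
\]
is nonzero and orthogonal to $\partial_xX$ and $\partial_yX$. Its normalisation $N$ satisfies $N_2>-\varepsilon|N_1|\geq-\varepsilon$.
\end{proof}

\subsection{More harmonic hypersurfaces}

For the manifolds of dimension $n\geq3$ in the next corollary, the theorem of Greene and Wu provides embeddings into $\R^{2n+1}$. Theorem \ref{general} reduces the codimension to one.

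\begin{corollary}
Each of the following Riemannian $n$-manifolds has a proper harmonic embedding into $\R^{n+1}$:
\begin{itemize}
\item[(i)] every simply connected noncompact Riemannian surface, with $n=2$,
\item[(ii)] every nonempty convex open subset of Euclidean space $\R^n$, $n\geq2$, and in particular the unit ball,
\item[(iii)] hyperbolic space $\mathbb{H}^n$, $n\geq2$.
\end{itemize}
\end{corollary}

\begin{proof}
Harmonicity on a surface depends only on the conformal structure. Hence (i) follows from uniformisation and Theorem \ref{disc}, the case of $\mathbb{C}$ being trivial.

For (ii), let $\Omega$ be the convex set, $y=(x_2,\ldots,x_n)$ and $Y=y(\Omega)$. The fibres of $y$ are open intervals, so a partition of unity gives a smooth section $Y\to\Omega$. Choose a positive smooth function $\lambda$ on $\Omega$ such that the vector field $\lambda\,\partial/\partial x_1$ is complete. Its orbits are the fibres, and its flow from the section is a diffeomorphism $\R\times Y\to\Omega$ that preserves $y$. Theorem \ref{general} now applies.

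For (iii), use the upper half-space model with coordinates $(x_1,\ldots,x_{n-1},t)$, $t>0$. The Laplacian is $t^2\Delta_0-(n-2)t\,\partial_t$, where $\Delta_0$ is the Euclidean one. The functions $x_i$ and $t^{n-1}$ are harmonic, so we may take $x=x_1$ and $y=(x_2,\ldots,x_{n-1},t^{n-1})$.
\end{proof}

\section{The Gauss map}\label{gauss}

The normals of the disc in Theorem \ref{disc} lie within an arbitrarily small distance of a hemisphere. We now deduce from two known results on boundary behaviour that they cannot lie in an open hemisphere.

The first result is due to Abu-Muhanna and Lyzzaik \cite{aml}. It says that an injective harmonic map $\D\to\R^2$ has finite nontangential limits at almost every point of $\partial\D$. The second is Plessner's theorem \cite[Chapter 6]{pommerenke}. It says that at almost every point of $\partial\D$ a holomorphic function on $\D$ either has a finite nontangential limit or maps every Stolz angle at that point, however short, onto a dense subset of $\mathbb{C}$.

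\begin{proposition}\label{sharp}
Let $X:\D\to\R^3$ be a proper harmonic embedding with continuous unit normal field $N$. Then there is no unit vector $e$ with $\langle N,e\rangle>0$ everywhere.
\end{proposition}

\begin{proof}
Suppose that there is such an $e$. The connected closed subset $X(\D)$ separates $\R^3$ into two components, and $N$ always points into the same one. A line with direction $e$ meets the surface transversely and enters this component at each intersection. It therefore meets the surface at most once. Thus the orthogonal projection of $X$ to $e^\perp$ is an injective harmonic map, and it has finite nontangential limits almost everywhere.

Since $X$ is proper, $|\langle X,e\rangle|$ tends to infinity nontangentially at almost every boundary point. A holomorphic function with real part $\langle X,e\rangle$ then satisfies neither alternative in Plessner's theorem, which is a contradiction.
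\end{proof}

In particular, the harmonic map $h$ that we constructed on the disc cannot have one and the same slope at every $y$. The variation of the slope from level to level is essential.

Theorem \ref{disc} removes the proposed obstruction to lowering the dimension in the theorem of Alarc\'on and L\'opez. It does not decide whether every open Riemann surface has a proper harmonic embedding into $\R^3$. Our argument uses that each level is a single curve, and it would be interesting to know whether it can be adapted to levels with several components.

\end{document}
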